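# Finite-dimensional cocycles for all twists of K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomi described complex K-theory twisted by a class in $H^3(X;\mathbb Z)$ using finite-dimensional objects, the twisted vectorial bundles. We extend this to every twist $X\to BGL_1(KU)$ of every CW complex, and we describe the twists themselves by finite-dimensional cocycles. No localization is needed, and no coherence condition beyond associativity occurs. The theorem also holds for real K-theory, for bundles of free K-theory modules of any finite rank, and, for twists that are trivial on orbits, equivariantly for every compact Lie group.

## 1. Introduction

### Previous results

Up to a shift of degree, the twists of complex K-theory are classified by $BGL_1(KU)$ [ABG, MS]. This space has $\pi_1=\mathbb Z/2$ and $\pi_{2r+1}=\mathbb Z$ for all $r\ge1$. The classical twists account only for $\pi_1$ and $\pi_3$. The others are called *higher twists*.

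- Finite-rank twisted vector bundles describe twisted K-theory for classical torsion twists [DK, BCMMS].
- Gomi [G] gave a finite-dimensional model for every twist in $H^3(X;\mathbb Z)$, using Furuta's vectorial bundles [F]. He credits Henriques with another solution for these twists.
- Aretz and Stehouwer [AS] show that finite-dimensional invertible superalgebras give exactly the classical bottom layers of the space of twists. Ershov [E] proposed an approach to higher twists of finite order.
- Dadarlat and Pennig [DP, P] model all complex twists and their K-groups using bundles with the infinite-dimensional fibre $\mathcal O_\infty\otimes\mathbb K$; see also [HS]. Equivariant versions exist for special groups and localizations of K-theory [EP, BP].

To my knowledge, no finite-dimensional description of the twisted K-groups was known for general higher twists. We give one.

### Definitions

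Fix $\mathbb F=\mathbb C$ or $\mathbb R$ and a compact Lie group $G$. All spaces, maps and bundles are equivariant, and all subsets are invariant. The reader may take $G=1$ throughout. Over $\mathbb R$, read "Euclidean" and "orthogonal" for "Hermitian" and "unitary". Write $R(H)$ for the representation ring over $\mathbb F$.

A *pair* $(E,h)$ is a finite-rank $\mathbb Z/2$-graded Hermitian vector bundle with an odd self-adjoint endomorphism. Let $E_{x,<\lambda}$ be the sum of the eigenspaces of $h_x^2$ with eigenvalue less than $\lambda$. An *intertwiner* is an even bundle map commuting with $h$. Two intertwiners are identified if every point has a neighbourhood $O$ and a number $\lambda>0$ such that they agree on $E_{y,<\lambda}$ for all $y\in O$. A class $\phi$ is *unitary* if $\phi^*\phi=1$ and $\phi\phi^*=1$ as classes.

Let $\mathcal V$ be the stack of groupoids associated with pairs and unitary classes. Its objects are the *vectorial bundles*: local pairs glued by unitary classes. They have direct sums and graded tensor products
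$$(E,h)\otimes(E',h')=(E\otimes E',\ h\otimes1+\epsilon\otimes h'),$$
where $\epsilon$ is the grading operator. The square of this endomorphism is $h^2\otimes1+1\otimes h'^2$, so the product respects the identification of intertwiners. The *index* of a vectorial bundle at $x$ is the class of the graded space $\ker h_x$ in $R(G_x)$.

For a family $(U_i)$ and a finite set $S$ of indices, put $U_S=\bigcap_{i\in S}U_i$.

**Definition 1.1.** A *vectorial gerbe* $L$ of rank $n$ on $X$ consists of:

1. a locally finite open cover $(U_i)_{i\ge0}$, with empty members allowed;
2. for $i<j$, an $n\times n$ matrix $L_{ji}$ of vectorial bundles on $U_{ij}$, whose matrix of indices at each $x$ lies in $GL_n(R(G_x))$;
3. for $i<j<k$, an isomorphism $\mu_{kji}:L_{kj}L_{ji}\to L_{ki}$ on $U_{ijk}$, associative on fourfold intersections.

Matrices are multiplied using $\oplus$ and $\otimes$. We identify gerbes that differ by an isomorphism or by an order-preserving relabelling of the nonempty charts. *Concordance* is the equivalence relation generated by being the two ends of a gerbe on $X\times I$.

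**Definition 1.2.** An *$L$-twisted vectorial bundle* on $(X,Y)$ consists of:

1. an open cover $(V_i)$ of $X$ with $V_i\subset U_i$;
2. columns $E_i\in\mathcal V(V_i)^n$;
3. for $i<j$, isomorphisms $\phi_{ji}:L_{ji}E_i\to E_j$ on $V_{ij}$, such that $\phi_{kj}\circ(1\cdot\phi_{ji})=\phi_{ki}\circ(\mu_{kji}\cdot1)$ on $V_{ijk}$.

We require that, for some open $W\supset Y$, every $E_i$ is isomorphic to $0$ on $V_i\cap W$. Let $KF_L(X,Y)$ be the set of these objects modulo isomorphism and concordance. A concordance is an $(L\times I)$-twisted bundle on $(X\times I,Y\times I)$, so the gerbe is held fixed.

Let $\mathbf k$ be the $E_\infty$-ring $G$-space $\Omega^\infty KU_G$, or $\Omega^\infty KO_G$ (see §2). Let $B_n=BGL_n(\mathbf k)$, formed separately on each fixed-point space. It carries the universal bundle $\mathbf k^n/\!/GL_n(\mathbf k)\to B_n$.

For $\tau:X\to B_n$ and $W\subset X$, let $\Gamma(W;\tau)$ be the space of lifts of $\tau|_W$ to this bundle. The twisted K-groups are
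$$K^{\tau-q}(X,Y)=\pi_q\operatorname{fib}\big(\Gamma(X;\tau)\to\Gamma(Y;\tau)\big),\qquad q\ge0,$$
based at the zero section. Bott periodicity gives the other degrees. For $G=1$, the space $B_n$ is $BGL_n(KU)$ or $BGL_n(KO)$, and this is the usual homotopical definition [ABG].

### The result

**Theorem.** *Let $(X,Y)$ be any $G$-CW pair and let $n\ge1$.*

**(A)** *A vectorial gerbe $L$ of rank $n$ naturally determines a map $\tau(L):X\to B_n$. This gives a bijection from concordance classes of gerbes to $[X,B_n]^G$.*

**(B)** *For every such $L$ there is a natural bijection*
$$KF_L(X,Y)\xrightarrow{\ \cong\ }K^{\tau(L)}(X,Y).$$
*Every class has a representative on any prescribed open cover $(V_i)$ with $\overline{V_i}\subset U_i$. On a common cover, direct sum corresponds to addition. For $n=1$, tensor product corresponds to addition of twists and to the product of twisted classes.*

Applying (B) to $(X\times I^q,\ Y\times I^q\cup X\times\partial I^q)$ describes $K^{\tau-q}(X,Y)$. The case where $G=1$, $\mathbb F=\mathbb C$, $n=1$ and all $L_{ji}$ are line bundles is Gomi's description of twisted K-theory (§7). For $G\neq1$, maps to $B_n$ are trivial on each orbit. We make no claim about equivariant twists that are nontrivial on an orbit.

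Ordered covers and weakly invertible matrices come from the 2-vector bundles of Baas, Dundas and Rognes [BDR]. Gomi [G, §1] suggested using vectorial bundles in their definition. Part (A) carries this out, in the spirit of the classification theorems of [BDR, BBK]. It gives $BGL_n(ku)$ for each $n$, whereas ordinary 2-vector bundles are compared with $ku$ through ring completion, stabilization and the plus construction [BDRR]. Part (B) is the main result.

The proof shows that vectorial bundles satisfy a relative extension principle (§4). It then builds cocycles one overlap at a time (§5).

## 2. Conventions and standard facts

We use $\infty$-categories. Limits and fibres are homotopy limits and homotopy fibres. A space is *good* if it has the $G$-homotopy type of a $G$-CW complex. By Elmendorf's theorem, the $\infty$-category of good spaces is the $\infty$-category of presheaves on the orbits $G/H$. We write $\operatorname{Map}$ for its mapping spaces.

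**(F1)** Let $X$ be a $G$-CW complex. Then $X/G$ is a CW complex, and hence is paracompact.

Every open $U\subset X$ is good. Indeed, $U\cap X^k$ arises from $U\cap X^{k-1}$ by attaching spaces $G/H\times O$ along $G/H\times(O\cap\partial D^k)$, with $O$ open in $D^k$, and $(O,O\cap\partial D^k)$ is triangulable.

A subcomplex has arbitrarily small open neighbourhoods into which it includes by a weak equivalence. Likewise $X^k\setminus X^{k-1}$ includes by a weak equivalence into an open neighbourhood $N_k$. These are the usual collar neighbourhoods [H, Appendix], formed in the disc coordinates of the cells.

**(F2)** If $(V_i)$ is an open cover of $W$, then $\operatorname{hocolim}_S V_S\to W$ is a weak equivalence, where $S$ runs over the finite nonempty sets of indices. This is [DI], applied to the fixed-point spaces. In particular, $\operatorname{Map}(-,T)$ is a sheaf on a $G$-CW complex.

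**(F3)** Suppose a map of simplicial spaces has the right lifting property, in the $\infty$-categorical sense, for all horn inclusions. If it is an equivalence on realizations, then it has the right lifting property for all $\partial\Delta^k\to\Delta^k$. This is part of the Kan–Quillen model structure on simplicial spaces [MG, §4].

**(F4)** An additive symmetric monoidal category with biadditive product is naturally an $E_\infty$-semiring. Group completion is left adjoint to the inclusion of $E_\infty$-ring spaces in $E_\infty$-semiring spaces [GGN].

All structure isomorphisms for $\oplus$ and $\otimes$ are unitary. Hence $\mathcal V$, and the stack $\mathrm{Vect}$ of ungraded Hermitian bundles, are presheaves of $E_\infty$-semirings. The inclusion $\mathrm{Vect}\to\mathcal V$, $E\mapsto(E,0)$ with $E$ even, is a semiring map.

For a presheaf $\mathcal F$, put $\mathcal F^h(U)=|\mathcal F(U\times\Delta^\bullet)|$. This presheaf is homotopy invariant, and the construction preserves finite products. The ring $\mathbf k$ is the objectwise group completion of $G/H\mapsto\mathrm{Vect}^h(G/H)$. For $G=1$ and $\mathbb F=\mathbb C$, it is the group completion of $\coprod_r BU(r)$. For a finite complex $T$ with trivial action,
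$$[T,\mathbf k(G/H)]=K_G(G/H\times T),$$
and vector bundles have their usual classes.

## 3. Vectorial bundles

Given a pair and a point $x$, choose $\lambda>0$ below the nonzero eigenvalues of $h_x^2$. Near the orbit of $x$, the spaces $E_{y,<\lambda}$ form a subbundle, and its inclusion is a unitary class. So every vectorial bundle is locally isomorphic to a *minimal* pair, meaning one with $h=0$ on the given orbit.

Equivalent intertwiners between minimal pairs are equal near that orbit. Thus the stalk of $\mathcal V$ at an orbit is the groupoid of germs of minimal pairs and germs of actual unitary intertwiners.

**Lemma 3.1.** *Let $T=T_1\cup T_2$ be a closed cover such that $T_0=T_1\cap T_2$ is a neighbourhood retract in $T_2$. Then*
$$\mathcal V(T)\simeq\mathcal V(T_1)\times_{\mathcal V(T_0)}\mathcal V(T_2).$$

*Proof.* Both sides are global sections of stacks of groupoids on $T/G$, so it suffices to compare stalks. Only orbits in $T_0$ need attention. By the description of the stalks, the assertion there is that Hermitian bundles, their endomorphisms and their unitary maps glue along the closed cover.

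Continuous maps glue along finite closed covers. A glued bundle is locally trivial, because the retraction extends its clutching matrix locally from $T_0$ to $T_2$. The metrics glue because the clutching is unitary. ∎

In particular, concordances of vectorial bundles can be concatenated. Write $\mathcal V[T]$ for the set of concordance classes. The next lemma is Furuta's theorem [F; G, Appendix]. We give a proof that covers the real and equivariant cases.

**Lemma 3.2.** *On a compact Hausdorff space $T$, every vectorial bundle is isomorphic to a single pair. The map $K_G(T)\to\mathcal V[T]$ given by $[E^0]-[E^1]\mapsto(E^0\oplus E^1,0)$ is a well-defined additive bijection.*

*Proof.* Present the bundle by finitely many pairs $(E_a,h_a)$ with transitions $\phi_{ab}$. Choose functions $\rho_a$ with $\sum\rho_a^2=1$ and with compact supports $C_a$ inside the charts. Choose even isometric embeddings $\iota_a:E_a|_{C_a}\to C_a\times W_a$, where the $W_a$ are finite-dimensional graded representations [S, §2]. Put $W=\bigoplus W_a$.

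By compactness there is $\lambda>0$ such that, over the sets $C_a\cap C_b$, the transitions give well-defined unitary isomorphisms of the spaces $(E_a)_{x,<\lambda}$. We may arrange that these satisfy the cocycle identities exactly and are locally restrictions of continuous intertwiners. Multiplying $h$ by a positive constant is an automorphism of $\mathcal V$, so we may assume $\lambda>1$.

Let $H_x$ be the common space $(E_a)_{x,<1}$. Then $j_x=(\rho_a(x)\iota_a)_a:H_x\to W$ is an isometry. If $f:\mathbb R\to\mathbb R$ is continuous and vanishes outside $(-1,1)$, then $j_xf(h)j_x^*$ is continuous in $x$, since its entries are $\rho_a\rho_b\,\iota_a\phi_{ab}f(h_b)\iota_b^*$.

Define an isometry $J_x:H_x^0\to W$ and two subspaces of $W$ by
$$J_xv=j_x\big((1-h^2)^{1/2}v+hv\big),\qquad F_x^0=J_xH_x^0\oplus(W^1\ominus j_xH_x^1),\qquad F_x^1=W^1 .$$
The orthogonal projection onto $F_x^0$ is
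$$\mathrm{pr}_{W^1}+\epsilon\,j_x(1-h^2)j_x^*+j_x\,h(1-h^2)^{1/2}j_x^* .$$
It is continuous in $x$, so $F^0$ is a vector bundle.

Let $d:F^0\to F^1$ be the restriction of $\mathrm{pr}_{W^1}$. Then $dJ_x=j_xh$, and $d$ is the identity on $W^1\ominus j_xH^1_x$. So each fibre of the pair $(F^0\oplus F^1,d+d^*)$ is the orthogonal sum of $(H_x,h)$, embedded by $J_x\oplus j_x$, and a space on which $(d+d^*)^2=1$. This embedding is continuous on local minimal pairs. It therefore defines the required isomorphism.

Every pair $(F,h)$ is concordant to $(F,0)$ by scaling $h$. If $F^0=F^1$, then $(F,0)$ is concordant to a pair with invertible $h$, which is isomorphic to $0$. Hence the stated map is well defined, additive and surjective.

Suppose $(E,0)$ is concordant to $0$, and represent the concordance by one pair $(F,h)$ on $T\times I$. At the two ends, $\ker h$ is a subbundle isomorphic to $E$ and to $0$ respectively, and $h$ is invertible on its complement. So $[F^0]-[F^1]$ restricts to $[E^0]-[E^1]$ and to $0$. These classes are therefore equal, which proves injectivity. ∎

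## 4. The extension principle

Let $\mathbf K$ be the restriction of $\mathcal V^h$ to orbits. For good $U$ there is a natural map of $E_\infty$-semirings
$$c:\mathcal V(U)\to\mathcal V^h(U)\to\lim_{G/H\to U}\mathcal V^h(G/H)=\operatorname{Map}(U,\mathbf K).$$
Call a map $B\to A$ of good spaces *liftable* if
$$\mathcal V(A)\to\mathcal V(B)\times_{\operatorname{Map}(B,\mathbf K)}\operatorname{Map}(A,\mathbf K)$$
is surjective on $\pi_0$. Our use of Kan conditions to study such maps follows the method of [BBP, C].

**Proposition 4.1.** *An inclusion of good spaces obtained by attaching a family of cells is liftable. The map $\mathrm{Vect}\to\mathcal V$ induces an equivalence of $E_\infty$-rings $\mathbf k\simeq\mathbf K$.*

*Proof.* Fix an orbit $O=G/H$ and put $Z_\bullet=\mathcal V(O\times\Delta^\bullet)$. Lemma 3.1 and induction on simplices identify $\mathcal V(O\times|T|)$ with the space of simplicial maps $T\to Z_\bullet$, for every subcomplex $T$ of a simplex. A topological simplex retracts onto each horn, so $Z_\bullet$ has all horn fillers.

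The simplicial space $\operatorname{Map}(O\times\Delta^\bullet,\mathbf K)\simeq\mathcal V^h(O\times\Delta^\bullet)$ is essentially constant, so its spaces of horn fillers are contractible. Hence
$$c:Z_\bullet\to\operatorname{Map}(O\times\Delta^\bullet,\mathbf K)$$
has the lifting property for horns. Its realization is the map
$$|\mathcal V(O\times\Delta^k)|_k\to|\mathcal V(O\times\Delta^k\times\Delta^l)|_{k,l}.$$
Realizing first in $k$ turns this into $\mathcal V^h(O)\to|\mathcal V^h(O\times\Delta^l)|_l$, which is an equivalence by homotopy invariance. By (F3), the inclusion $O\times\partial\Delta^k\to O\times\Delta^k$ is liftable.

Liftable maps are closed under composition and disjoint union. The inclusion of a deformation retract is liftable, by pulling back along the retraction.

To attach cells, first attach their outer collars. This is the inclusion of a deformation retract. Then glue in the inner discs. Both $\mathcal V$ (by Lemma 3.1) and $\operatorname{Map}(-,\mathbf K)$ send this gluing to a pullback, so the second step is also liftable. This proves the first assertion.

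For a finite $G$-CW complex $T$, it follows that $\emptyset\to T$ and $T\times\partial I\to T\times I$ are liftable. Hence $\mathcal V[T]\cong\pi_0\operatorname{Map}(T,\mathbf K)$.

By Lemma 3.2, $\mathbf K$ is grouplike under addition, so (F4) gives a ring map $\mathbf k\to\mathbf K$. On homotopy classes of maps from $G/H\times S^m$, this map is additive and agrees on vector bundles with the bijection of Lemma 3.2. It therefore equals that bijection. This holds for all $H$ and $m$, so $\mathbf k\to\mathbf K$ is an equivalence. ∎

We now identify $\mathbf K$ with $\mathbf k$. The component of $c(E)$ at a point is then the index of $E$ there.

Let $X$ be a $G$-CW complex. For a presheaf $\mathcal H$ on $X$ and a closed set $A$, write
$$\mathcal H\langle A\rangle=\operatorname*{colim}_{U\supset A}\mathcal H(U)$$
for the germs along $A$. If $\mathcal H$ is a sheaf, then
$$\mathcal H\langle A\cup B\rangle\simeq\mathcal H\langle A\rangle\times_{\mathcal H\langle A\cap B\rangle}\mathcal H\langle B\rangle,\qquad \mathcal H\langle\emptyset\rangle\simeq *. \tag{1}$$
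Indeed, filtered colimits commute with pullbacks, and by normality the intersections of neighbourhoods of $A$ and of $B$ are cofinal among the neighbourhoods of $A\cap B$.

Call a map of sheaves $\mathcal H\to\mathcal H'$ *soft* if
$$\mathcal H\langle A\rangle\to\mathcal H\langle B\rangle\times_{\mathcal H'\langle B\rangle}\mathcal H'\langle A\rangle$$
is surjective on $\pi_0$ for all closed $B\subset A$. Soft maps are stable under finite products and base change.

**Proposition 4.2.** *The map $c:\mathcal V\to\operatorname{Map}(-,\mathbf k)$ is soft on $X$.*

*Proof.* Represent a lifting problem on open sets $W\subset U$ with $B\subset W$ and $A\subset U$. It consists of $E\in\mathcal V(W)$, a map $s:U\to\mathbf k$, and a path $c(E)\simeq s|_W$.

Attach successive families of cells to obtain $W=T_0\subset T_1\subset\cdots$ and a weak equivalence $\bigcup T_m\to U$ under $W$. Let $T=\bigcup T_m\times[m,m+1]$ be the telescope, which contains $W=T_0\times\{0\}$. The induced map $p:T\to U$ is a homotopy equivalence, since both spaces are good.

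Each finite telescope arises from the preceding one by attaching cells and then a cylinder, so each step is liftable. The interiors of the finite telescopes exhaust $T$. Both $\mathcal V(T)$ and $\operatorname{Map}(T,\mathbf k)$ are therefore the limits of their values on the finite telescopes. Choosing lifts successively shows that $W\to T$ is liftable. Thus $E$ extends to $\tilde E\in\mathcal V(T)$, with a path $c(\tilde E)\simeq sp$ extending the given one.

Let $C=U\cup_{W\times0}(W\times I)$ be the mapping cylinder, with projection $\pi:C\to U$. The inclusion $W\times1\subset C$ is a cofibration and $p$ is a homotopy equivalence. Hence there is $q:C\to T$ that restricts to the inclusion of $W$ on $W\times1$, with $pq\simeq\pi$ relative to $W\times1$.

Choose $\rho:X\to I$ supported in $W$ and equal to $1$ on an open set $W'\supset B$. Define a continuous map $r:U\to C$ by $r(x)=(x,\rho(x))$ on $W$ and $r(x)=x$ elsewhere. Then $qr$ is the inclusion on $W'$, and $pqr\simeq\mathrm{id}_U$ relative to $W'$. So $(qr)^*\tilde E$ solves the lifting problem on $(U,W')$, and hence on germs. ∎

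## 5. Rectifying cocycles

For an $E_\infty$-semiring $R$, the monoid $\operatorname{End}_R(R^n)\simeq R^{n\times n}$ acts on $R^n$, naturally in $R$. Let $M\subset\mathcal V^{n\times n}$ consist of the matrices whose index matrix is everywhere invertible. Put
$$F=\mathcal V^n,\qquad M'=\operatorname{Map}(-,GL_n\mathbf k),\qquad F'=\operatorname{Map}(-,\mathbf k^n).$$
Then $c:(M,F)\to(M',F')$ is a map of sheaves of monoids with actions. The map $F\to F'$ is a product of copies of $c$, and $M\to M'$ is a base change of such a product. By Proposition 4.2, **both maps are soft**.

### Spaces of cocycles

Let $\mathcal C(O)$ be the $\infty$-category with two objects $a,b$ and
$$\operatorname{End}(b)=M(O),\quad \operatorname{Hom}(a,b)=F(O),\quad \operatorname{End}(a)=*,\quad \operatorname{Hom}(b,a)=\emptyset .$$
Composition is given by the action. Define $\mathcal C'$ in the same way from $(M',F')$.

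Let $U=(U_i)_{i\geq 0}$ be a family of open sets. We regard $S\mapsto\Delta^S$ and $S\mapsto\mathcal C(U_S)$ as diagrams of $\infty$-categories on the poset of finite nonempty sets of indices. We treat two cases together.

- **Gerbe case.** The indices are $0,1,2,\dots$. Let $D_0(S)\subset\Delta^S$ be the set of vertices, and send every vertex to $b$.
- **Bundle case.** Fix a gerbe $L$ on the family $U$, and restrict it whenever $U$ is shrunk. Add an index $-1$, with $U_{-1}=X$. Let $D_0(S)$ be the union of the vertices of $\Delta^S$ and the face $\Delta^{S\setminus\{-1\}}$. Send the vertex $-1$ to $a$, and map the face by $L$.

In either case, let $Z(U)$ be the space of natural transformations $\Delta^S\to\mathcal C(U_S)$ extending the prescribed one on $D_0$. Define $Z'(U)$ likewise from $\mathcal C'$, using $c(L)$ in the bundle case. For a family $A$ of closed sets, define $Z\langle A\rangle$ and $Z'\langle A\rangle$ using germs along the sets $A_S$.

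Each $\mathcal C(O)$ is a $(2,1)$-category. A simplex in it consists of morphisms on the edges and isomorphisms on the triangles, satisfying one equation for each tetrahedron. Thus $Z(U)$ is the groupoid of data $(L_{ji},\mu_{kji})$ in the gerbe case. In the bundle case it is the groupoid of data $(E_i,\phi_{ji})$, where $E_i$ labels the edge from $-1$ to $i$.

**Lemma 5.1.** *Let $W=\bigcup_{i\ge0}U_i$. In the gerbe case there is a natural equivalence*
$$Z'(U)\simeq\operatorname{fib}\Big(\operatorname{Map}(W,B_n)\to\prod_i\operatorname{Map}(U_i,B_n)\Big).$$
*Let $\tau(L):W\to B_n$ be the map determined in this way by $c(L)$. In the bundle case there is a natural equivalence $Z'(U)\simeq\Gamma(W;\tau(L))$.*

*Proof.* Since $M'(O)=\Omega\operatorname{Map}(O,B_n)$, the full subcategory of $\mathcal C'(O)$ on $b$ is the base component of $\operatorname{Map}(O,B_n)$. The objects under $a$ that lie in this subcategory form $F'(O)/\!/M'(O)$. This is the part of $\operatorname{Map}(O,\mathbf k^n/\!/GL_n\mathbf k)$ lying over the base component.

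These categories are $\infty$-groupoids, and each $\Delta^S$ is weakly contractible. So natural transformations from $\Delta^S$ into them are computed by the limit over $S$. The condition at the vertices already forces all values into the base components. Both formulas now follow from (F2). ∎

The next lemma is where the ordering of the cover is used. It requires no invertibility.

**Lemma 5.2.** *The space $Z(U)$ is the limit of a tower $\cdots\to Z_1\to Z_0=*$ in which each $Z_m\to Z_{m-1}$ is a base change of a restriction map*
$$\mathcal H(U_{ij})\to\mathcal H\Big(\bigcup_{i<k<j}U_{ikj}\Big).$$
*Here $\mathcal H=M$ in the gerbe case, while $\mathcal H=F$ and $i=-1$ in the bundle case. The same holds for $Z'$ and for germs along closed families, compatibly with $c$ and with restriction.*

*Proof.* In the gerbe case, list the pairs $i<j$ by increasing $j$ and then by decreasing $i$. In the bundle case, list $(-1,0),(-1,1),\dots$. Let $D_m(S)\subset\Delta^S$ consist of $D_0(S)$ and the faces whose pair (first vertex, last vertex) is among the first $m$ pairs. Let $Z_m$ be the space of extensions over $D_m$. Since $\bigcup_mD_m(S)=\Delta^S$, we have $Z(U)=\lim Z_m$.

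Let $(i,j)$ be the $m$-th pair. Let $Q$ be the poset of sets $S$ containing $i$ and $j$. Let $Q'\subset Q$ consist of those that also contain an index strictly between $i$ and $j$. Both posets are upward closed. Put $D'(S)=D_m(S)$ for $S\in Q'$, and $D'(S)=D_{m-1}(S)$ otherwise. Then $D_{m-1}\subset D'\subset D_m$ are inclusions of diagrams.

For $S\in Q'$ put $R=S\cap[i,j]$, so that $|R|\ge3$. The inclusion $D_{m-1}(S)\subset D'(S)$ is a pushout of
$$\Delta^{R\setminus i}\cup\Delta^{R\setminus j}\subset\Delta^R .$$
This is a categorical equivalence, since the spine of $\Delta^R$ includes into both sides by categorical equivalences. So the space of extensions over $D'$ is $Z_{m-1}$.

The diagram $D_m$ arises from $D'$ by adding the edge $i\to j$ at each $S\in Q\setminus Q'$. Write $1_Q$ for the diagram that is a point on $Q$ and empty elsewhere. Then $D'\subset D_m$ is a pushout of the monomorphism
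$$(1_Q\times\partial\Delta^1)\cup(1_{Q'}\times\Delta^1)\subset1_Q\times\Delta^1 .$$
Hence $Z_m\to Z_{m-1}$ is a base change of
$$\lim_{S\in Q}\mathcal H(U_S)\to\lim_{S\in Q'}\mathcal H(U_S).$$

The first limit is $\mathcal H(U_{ij})$, because $\{i,j\}$ is initial in $Q$. The second can be computed on the sets $S\subset[i,j]$, because their inclusion in $Q'$ has the right adjoint $S\mapsto S\cap[i,j]$. It is then the descent limit for the finite cover $(U_{ikj})_{i<k<j}$. The sheaf property gives the result. For germs, use (1) in the last step. ∎

The following lemma passes from germs to open sets, even for infinite covers.

**Lemma 5.3.** *Let $A=(A_i)$ be a locally finite closed family in $X$, and let $Y\subset X$ be closed. Then*
$$\operatorname*{colim}_{V}Z(V)\simeq Z\langle A\rangle,\qquad \operatorname*{colim}_{V,W}Z(V\cap W)\simeq Z\langle A\cap Y\rangle,$$
*where $V_i\supset A_i$ and $W\supset Y$ range over open neighbourhoods. The same holds for $Z'$.*

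*Proof.* We first show that, given open sets $W_S\supset A_S$ for all $S$, there are open sets $V_i\supset A_i$ with $V_S\subset W_S$ for all $S$.

Work in the paracompact space $X/G$. Put $S(x)=\{i:x\in A_i\}$ and
$$O_x=\bigcap_{\emptyset\ne S\subset S(x)}W_S\ \setminus\bigcup_{i\notin S(x)}A_i .$$
This is an open neighbourhood of $x$. Choose an open star refinement of $(O_x)$, and let $V_i$ be the union of its members that meet $A_i$. If $y\in V_S$, then the star of $y$ lies in some $O_x$ and meets $A_i$ for each $i\in S$. Therefore $S\subset S(x)$ and $y\in O_x\subset W_S$, as required.

Now represent $\mathcal C$ by a strict presheaf of quasi-categories [L, 4.2.4.4]. The diagram $S\mapsto\Delta^S$ is projectively cofibrant, with one cell for each $S$, and $D_0$ is a subcomplex. So the $q$-simplices of $Z(V)$ can be taken to be the strictly compatible families
$$z_S:\Delta^S\times\Delta^q\to\mathcal C(V_S)$$
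with the prescribed values on $D_0(S)\times\Delta^q$. The same holds for germs.

Each $z_S$ is a map from a finite simplicial set, subject to finitely many relations with the $z_T$ for $T\subset S$. By induction on $|S|$, a compatible family of germs therefore has compatible representatives on open sets $W_S\supset A_S$. By the first paragraph it comes from some $Z(V)$. In the same way, two families with equal germs agree on some smaller $V$. This proves the first formula.

For the second formula, it remains to show that the families $V\cap W$ are cofinal among the neighbourhoods of $A\cap Y$. Let $O_i\supset A_i\cap Y$ be open. The closed set $\bigcup_i(A_i\setminus O_i)$ is disjoint from $Y$. Choose disjoint open neighbourhoods $N$ of this set and $W$ of $Y$. Then $V_i=O_i\cup N$ contains $A_i$, and $V_i\cap W\subset O_i$. ∎

**Proposition 5.4 (rectification).** *Let $U$ be a locally finite open cover of $X$, and let $A$ be a closed cover with $A_i\subset U_i$. Let $Y$ be closed and $W\supset Y$ open. In either case, suppose given*
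$$z'\in Z'(U),\qquad z_W\in Z(U\cap W),\qquad\text{a path } c(z_W)\simeq z'|_{U\cap W}.$$
*Then there are open sets $A_i\subset V_i\subset U_i$ and $Y\subset W'\subset W$, and a cocycle $z\in Z(V)$, with*
$$z|_{V\cap W'}\cong z_W|_{V\cap W'}\quad\text{and}\quad c(z)\simeq z'|_V,$$
*compatibly with the given path.*

*Proof.* By Lemma 5.3, it suffices to show that
$$Z\langle A\rangle\to Z\langle A\cap Y\rangle\times_{Z'\langle A\cap Y\rangle}Z'\langle A\rangle$$
is surjective on $\pi_0$. Fix a point of the target. Let $\Lambda_m$ be the space of its lifts at stage $m$ of the towers in Lemma 5.2. Then $\Lambda_0=*$, and the space of all lifts is $\lim\Lambda_m$.

Let $(i,j)$ be the $m$-th pair, and put
$$B=(A_{ij}\cap Y)\cup\bigcup_{i<k<j}A_{ikj}.$$
By Lemma 5.2 and (1), every fibre of $\Lambda_m\to\Lambda_{m-1}$ is a fibre of
$$\mathcal H\langle A_{ij}\rangle\to\mathcal H\langle B\rangle\times_{\mathcal H'\langle B\rangle}\mathcal H'\langle A_{ij}\rangle .$$
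Here $\mathcal H\to\mathcal H'$ is $M\to M'$ or $F\to F'$. By softness, these fibres are nonempty. Choosing points in them successively gives a point of $\lim\Lambda_m$. ∎

## 6. Proof of the theorem

Lemma 5.1 assigns to a gerbe the map $\tau(L)$, and to an $L$-twisted bundle a section in $\Gamma(X;\tau(L))$. An isomorphism with the zero object is unique when it exists. So a bundle on $(X,Y)$ gives a well-defined class in $K^{\tau(L)}(X,Y)$. Both assignments commute with pullback and are therefore invariant under concordance.

We use two observations.

- By paracompactness, every locally finite open cover has a closed shrinking $A$, as needed in Proposition 5.4.
- A gerbe or twisted bundle on a cover $U$ is concordant to its restriction to a smaller cover $V$. To see this, pull it back to the cover $U_i\times[0,\frac12)\cup V_i\times I$ of $X\times I$.

**Surjectivity in (A).** Let $\tau:X\to B_n$. The open sets $N_k$ of (F1) cover $X$, and each is equivalent to a disjoint union of orbits. Every fixed-point space of $B_n$ is connected, so $\tau$ is nullhomotopic on each $N_k$.

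Choose a locally finite open cover with $U_k\subset N_k$. By Lemma 5.1, $\tau$ comes from a point of $Z'(U)$. Proposition 5.4, with $Y=W=\emptyset$, gives a gerbe $L$ with $\tau(L)\simeq\tau$.

**Injectivity in (A).** Let $L^0,L^1$ be gerbes on covers $U^0,U^1$, with $\tau(L^0)\simeq\tau(L^1)$. Relabel so that $U^0$ uses only even indices and $U^1$ only odd ones. On $X\times I$ put
$$O_i=U_i^0\times[0,\tfrac23)\ \cup\ U_i^1\times(\tfrac13,1],\qquad N=X\times\big([0,\tfrac13)\cup(\tfrac23,1]\big). \tag{2}$$

The two gerbes define $z_N\in Z(O\cap N)$. The given homotopy extends its classifying map from $N$ to $X\times I$. Each inclusion $O_i\cap N\to O_i$ is a homotopy equivalence, so the trivializations on the charts extend too. By Lemma 5.1, $c(z_N)$ extends to a point of $Z'(O)$.

Apply Proposition 5.4 with the closed set $X\times\partial I$. It gives a concordance between restrictions of $L^0$ and $L^1$ to smaller covers. Hence $L^0$ and $L^1$ are concordant.

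**Surjectivity in (B).** Represent a class by a section that is trivialized on $Y$. By (F1), the trivialization extends to an open set $W\supset Y$. By Lemma 5.1, the section is a point of $Z'(U)$. Proposition 5.4, with $z_W=0$, gives a twisted bundle on $(X,Y)$ representing the class.

To obtain a representative on a prescribed cover $(V_i)$ with $\overline{V_i}\subset U_i$, take $A_i=\overline{V_i}$ and restrict the result.

**Injectivity in (B).** Let $E^0,E^1$, on covers $V^0,V^1$, have the same class. By (F1), choose an open $W\supset Y$ on which both vanish, such that $Y\to W$ is a weak equivalence. Define $O_i$ and $N$ by (2), using $V^0,V^1$ without relabelling. Then $O_i\subset U_i\times I$, so $L\times I$ restricts to the cover $O$. Put
$$\tilde Y=X\times\partial I\cup Y\times I,\qquad \tilde W=N\cup W\times I .$$

The bundles $E^0$, $E^1$ and $0$ glue to a twisted bundle $z_{\tilde W}$ on $O\cap\tilde W$. Equality of the two classes means that its section, restricted to $\tilde Y$, extends over $X\times I$. The inclusion $\tilde Y\to\tilde W$ is a weak equivalence, as one sees by writing both spaces as homotopy pushouts. By Lemma 5.1, $c(z_{\tilde W})$ therefore extends to a point of $Z'(O)$.

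Proposition 5.4, with the closed set $\tilde Y$, gives a twisted bundle on $(X\times I,Y\times I)$. Its ends are restrictions of $E^0$ and $E^1$ to smaller covers. Hence $E^0$ and $E^1$ are concordant.

**Sums and products.** Addition $F\times F\to F$ is $M$-equivariant. For $n=1$, multiplication is a map $(M,F)\times(M,F)\to(M,F)$ of monoids with actions, because $\mathcal V$ is an $E_\infty$-semiring. Both maps commute with $c$, since $c$ is a map of $E_\infty$-semirings. On cocycles they induce direct sum and tensor product. Under Lemma 5.1 they induce the addition of sections, and the addition of twists together with the product of sections. ∎

## 7. Gomi's theorem and further remarks

**The classical case.** Take $G=1$, $\mathbb F=\mathbb C$ and $n=1$. Let $P$ be a principal bundle for the projective unitary group of Hilbert space. Trivialize $P$ on a countable locally finite cover. The unitary lifts of its transition functions define line bundles $L_{ji}$, which form a vectorial gerbe with $h=0$.

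These $L_{ji}$ are invertible, so the maps $\phi_{ji}$ for $i<j$ determine the maps in the opposite direction. After locally trivializing the $L_{ji}$, Definition 1.2 becomes Gomi's definition with unitary transition maps.

Gomi also allows nonunitary transitions $\phi_{\alpha\beta}$, but this gives the same group. For a partition of unity $(\rho_\gamma)$, put
$$p_\alpha=\sum_\gamma\rho_\gamma\,\phi_{\gamma\alpha}^*\phi_{\gamma\alpha}.$$
As a class of intertwiners, $p_\alpha$ is positive and invertible, and $\phi_{\alpha\beta}^*p_\alpha\phi_{\alpha\beta}=p_\beta$. Hence $p_\alpha^{1/2}\phi_{\alpha\beta}p_\beta^{-1/2}$ is an isomorphic unitary cocycle. The same construction applies to concordances. Polar decomposition makes any isomorphism between unitary cocycles unitary.

So $KF_L(X)$ is Gomi's $KF_P(X)$. By naturality, $\tau(L)$ is the composite $X\to K(\mathbb Z,3)\to BGL_1(KU)$. For this twist the homotopical and Fredholm definitions of twisted K-theory agree, up to the sign convention for the twist [ABG, HS]. Part (B) thus recovers $KF_P(X)\cong K_P(X)$.

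**Non-invertible transitions are necessary.** Suppose $E\otimes E'\cong1$. Kernels multiply under tensor product, so $\dim\ker h_x=1$ everywhere. The minimal pairs of $E$ then have rank one, and their odd endomorphisms vanish. Thus $E$ is a graded line bundle, and rank-one gerbes with invertible $L_{ji}$ give only the classical twists.

**An example.** Cover $S^{2r+1}$ by two discs, with $r\ge2$. Let $L_{10}$ be a graded bundle near the equator with class $1+m\beta$, where $\beta$ generates $\tilde K(S^{2r})$ and $m\ge2$. There are no triple overlaps, so this is a vectorial gerbe.

The Mayer–Vietoris map $\mathbb Z^2\to K(S^{2r})$ is $(u,v)\mapsto u(1+m\beta)-v$. The theorem therefore gives
$$KF_L(S^{2r+1})=0,\qquad KF_{L\times I}(S^{2r+1}\times I,\ S^{2r+1}\times\partial I)\cong\mathbb Z/m.$$
This twist has infinite order, although every classical twist on this sphere is trivial.

**Finiteness.** On a finite complex, the covers have finitely many nonempty members. After shrinking them, Lemma 3.2 represents every entry of every $L_{ji}$ and $E_i$ by a single pair. So every twist and every twisted class is given by finitely many finite-rank vector bundles and bundle maps.
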